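\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\und}{und}
\DeclareMathOperator{\poly}{poly}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Multiple Domination in Sparse Graphs\\ via Unbalanced Hypercliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$r$-Multiple $k$-Dominating Set} problem asks for $k$ vertices of a graph such that every other vertex is adjacent to at least $r$ of them. For $r\le k-2$, K\"unnemann and Redzic (2024) solve it on graphs with $n$ vertices and $m$ edges in time $(m/n)^r n^{k-r+o(1)}$ if $\omega=2$, and prove this optimal under the 3-uniform hyperclique hypothesis. That hypothesis was recently refuted by algorithms that save a small polynomial factor.

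We show that much more can be saved in sparse graphs. For all $2\le r\le k-2$ we give the following deterministic algorithms, which need no assumption on $\omega$.
\begin{itemize}
\item \emph{Sparse graphs.} For every $\eps>0$ there is a $\gamma>0$ such that time $(m/n)^{\lceil r/2\rceil+\eps}\,n^{k-r+o(1)}$ suffices whenever $m\le n^{1+\gamma}$. For $r=2$ this is optimal up to a factor $(m/n)^{\eps}n^{o(1)}$, unless the $(k-1)$-Orthogonal Vectors Hypothesis fails.
\item \emph{All densities.} For $m=\Theta(n^{1+\gamma})$ with any $0<\gamma\le 1$, we improve on $(m/n)^r n^{k-r}$ by an explicit polynomial factor.
\end{itemize}
Both results come from an algorithm that counts $(h+1)$-cliques in sufficiently unbalanced $h$-uniform hypergraphs in time close to the size of the adjacency arrays. On balanced hypergraphs it takes time $O(n^{h+1-\delta})$ with $\delta=2^{-O(\log^2 h)}$, improving the saving $2^{-\Theta(2^h)}$ of Alman, Li, Pant, Pratt and Williams.
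\end{abstract}

\section{Introduction}\label{sec:intro}

Dominating sets are a classical subject of graph theory, and finding a small one is a standard test case for parameterized and fine-grained complexity. Eisenbrand and Grandoni~\cite{EG04} find a dominating set of size $k$ in time $n^{k+o(1)}$ for every sufficiently large constant $k$, and P\u{a}tra\c{s}cu and Williams~\cite{PW10} tied any polynomial improvement to faster satisfiability algorithms.

The picture becomes more varied once the number $m$ of edges enters the running time. Fischer, K\"unnemann and Redzic~\cite{FKR24} showed that $k$-Dominating Set has complexity $mn^{k-2\pm o(1)}$, assuming $\omega=2$ and the $k$-Orthogonal Vectors ($k$-OV) Hypothesis. Similar analyses followed for multiple domination~\cite{KR24}, dominating patterns~\cite{KR24,DKR25} and partial domination~\cite{FKR26}. Several lower bounds in this line of work rest on the Hyperclique Hypothesis~\cite{LVW18}. In November 2026 that hypothesis was refuted by Fischer~\cite{Fis26}, by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26}, and, for 3-uniform hypergraphs, by Chan, Itakura, Ma and Yu~\cite{CIMY26}. The savings are small: for $4$-cliques in $3$-uniform hypergraphs, the best of the three bounds is $O(n^{3.957})$~\cite{CIMY26}. One may therefore ask whether the running times previously thought optimal are at least close to the truth. For multiple domination we show that they are not.

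\paragraph{Multiple Domination in Sparse Graphs.}
Following Fink and Jacobson~\cite{FJ85}, with the terminology of~\cite{KR24}, we call $S\subseteq V$ an \emph{$r$-multiple dominating set} of $G=(V,E)$ if $|N(v)\cap S|\ge r$ for all $v\in V\setminus S$. The \emph{$r$-Multiple $k$-Dominating Set} problem asks whether such a set with $|S|\le k$ exists.

For $r\le k-2$, K\"unnemann and Redzic~\cite[Theorems 1 and 2]{KR24} obtain the running time $(m/n)^r n^{k-r+o(1)}$ if $\omega=2$, together with a matching lower bound from the 3-uniform Hyperclique Hypothesis. They observe that $r$ of the solution vertices come from a set of $O(m/n)$ vertices of high degree, and test all remaining candidates by one matrix product. This product has an entry for every candidate, so no progress on matrix multiplication can take it below $(m/n)^r n^{k-r}$. Our main result essentially halves the exponent of $m/n$.

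\begin{theorem}\label{thm:sparse}
Fix $2\le r\le k-2$ and $\eps>0$. There is a $\gamma>0$ such that, on graphs with $n$ vertices and $m\le n^{1+\gamma}$ edges, $r$-Multiple $k$-Dominating Set can be solved deterministically in time
\[
(m/n)^{\lceil r/2\rceil+\eps}\; n^{k-r+o(1)} .
\]
\end{theorem}

For comparison, take the smallest case $k=4$, $r=2$. The bound of~\cite{KR24} is $(m/n)^2n^{2+o(1)}$. Reducing to hypercliques as in Section~\ref{sec:algorithms}, cutting the instance into balanced pieces and applying~\cite{CIMY26} gives $(m/n)^{1.957}n^{2+o(1)}$. Theorem~\ref{thm:sparse} gives $(m/n)^{1+\eps}n^{2+o(1)}$.

How much further can the exponent of $m/n$ drop? A simple reduction shows that going below $1$ would also speed up ordinary domination.

\begin{theorem}\label{thm:lower}
Fix $2\le r\le k-2$. There is a linear-time reduction from $(k-r+1)$-Dominating Set to $r$-Multiple $k$-Dominating Set that changes $n$ and $m$ by constant factors. Consequently, for any $\eps>0$ and $0<\gamma\le1$, solving the latter problem in time $O((m/n)\,n^{k-r-\eps})$ on graphs with $m=\Theta(n^{1+\gamma})$ would refute the $(k-r+1)$-OV Hypothesis.\footnote{Appendix~\ref{app:hardness} states the hypothesis and comments on its current status.}
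\end{theorem}

For double domination ($r=2$) the two theorems nearly meet. Let $e_k(\gamma)$ be the optimal exponent of $n$ for this problem on graphs with $\Theta(n^{1+\gamma})$ edges. Under the $(k-1)$-OV Hypothesis we get, for every $k\ge4$,
\[
e_k(\gamma)=k-2+\gamma+o(\gamma)\qquad\text{as }\gamma\to0,
\]
in place of the value $k-2+2\gamma$ predicted by~\cite{KR24}.

Beyond the range of Theorem~\ref{thm:sparse}, the same algorithm still saves a polynomial factor. For an integer $\ell\ge1$ let
\[
\delta(\ell):=2^{-(t^2+12t+3)},\qquad\text{where } t=\lceil\log_2\ell\rceil .
\]

\begin{theorem}\label{thm:all}
Fix $2\le r\le k-2$. On all graphs, $r$-Multiple $k$-Dominating Set can be solved deterministically in time
\[
\frac{(m/n)^{r}\,n^{k-r+o(1)}}{\min\big\{(m/n)^{\lfloor r/2\rfloor/2},\ n^{\delta(k-r)}\big\}} .
\]
\end{theorem}

These results do not settle the problem completely. The threshold $\gamma$ in Theorem~\ref{thm:sparse} is explicit but very small. For $r\ge3$ a gap remains between the exponents $1$ and $\lceil r/2\rceil$. For dense graphs with $k-r=2$, the constant obtained through~\cite{CIMY26} is better than that of Theorem~\ref{thm:all}. We make no claim for $r=1$ or $r=k-1$.

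\paragraph{Unbalanced Hypercliques.}
The hyperclique instances that arise from sparse graphs have $k-r$ large parts and two small ones. We solve such instances almost as fast as their adjacency arrays can be read.

\begin{theorem}\label{thm:hyper}
Fix $h\ge2$.
\begin{enumerate}
\item For every $\eps>0$ there is a $\gamma>0$ with the following property. In an $(h+1)$-partite $h$-uniform hypergraph with $h-1$ parts of size $n$ and two parts of size $D\le n^{\gamma}$, the $(h+1)$-cliques can be counted in time $O(n^{h-1}D^{1+\eps})$.
\item For every fixed $k>h$, the $k$-cliques of an $h$-uniform hypergraph on $n$ vertices can be counted in time $O\big(n^{k-\delta(h-1)\lfloor k/(h+1)\rfloor}\big)$.
\end{enumerate}
\end{theorem}

In the first part the adjacency arrays have $\Theta(n^{h-1}D)$ entries, and exhaustive search takes time $\Theta(n^{h-1}D^2)$. For $k=h+1$, the second part saves $2^{-O(\log^2h)}$ in the exponent. The best explicit dependence on $h$ that we know from earlier work is $2^{-\Theta(2^h)}$~\cite[Theorem 1]{ALPPW26}.

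Our proof shares its basic mechanism with~\cite{Fis26,ALPPW26}. Digits of two variables are exchanged, the sum splits into parts that are evaluated in different orders, and in one part two factors merge because they now miss the same digits. (Fischer notes that the binary form of his swap identity also occurs in~\cite{Ant26}.) We add two ingredients. First, we let an error-correcting code choose the exchanges, so that each round of the recursion loses only a factor $D^{\eps}$. The resulting grouping of points was inspired by the induced matchings of Alon, Moitra and Sudakov~\cite{AMS12}. Second, we exchange digits in many pairs of variables at once. Each round then halves the number of factors, whereas the induction of~\cite{Fis26} removes one factor per round.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, and $\binom{S}{j}$ for the family of $j$-element subsets of $S$. Logarithms are binary. The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$. For $T\subseteq V$ we put $N[T]=\bigcup_{v\in T}N[v]$, and
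\[
\und(T):=|V\setminus N[T]|
\]
is the number of vertices that $T$ leaves undominated. We assume $m\ge n$ (otherwise read $m$ as $n$ in all bounds) and abbreviate $\rho:=m/n$.

All algorithms run on a word RAM with words of logarithmic length. Hidden constants may depend on $k$, $r$, $h$ and the parameters $\ell,t,\lambda$ below. A factor $n^{o(1)}$ in a running time means that a factor $O(n^{\eta})$ is achievable for every fixed $\eta>0$.

Let $\MM(a,b,c)$ be the cost of multiplying an $a\times b$ by a $b\times c$ integer matrix, and let $\omega(a,b,c)$ be the exponent of $\MM(n^a,n^b,n^c)$. This exponent is symmetric in its arguments, and $\omega=\omega(1,1,1)$. We use the following result of Uzna\'nski, which extends the bound $\omega\le9/4$ of~\cite{OAI26a}.

\begin{fact}[{\cite[Corollary 1.2]{Uzn26}}]\label{fact:mm}
Over $\mathbb Q$, we have $\omega(1,c,1)\le 1+c+\frac1{4c}$ for every $c\ge\frac12$.
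\end{fact}

After clearing denominators, a fixed bilinear algorithm applied recursively to integers of logarithmic length produces only such integers, so the bound holds on the word RAM. We need two consequences:
\begin{align}
\MM(D^{\lambda},D,D)&=O\big(D^{\lambda+1+1/(2\lambda)}\big)&&\text{for each integer }\lambda\ge1,\label{eq:long}\\
\MM(n,y,n)&\le n^{2+o(1)}+n^{7/4+o(1)}\sqrt y&&\text{for }1\le y\le n.\label{eq:thin}
\end{align}
For~\eqref{eq:thin}, take $c=\frac12$ if $y\le\sqrt n$. On $[\frac12,1]$ the convex function $1+c+\frac1{4c}$ lies below its chord $\frac74+\frac c2$, which covers the remaining values of $y$.

\section{\texorpdfstring{$r$-Multiple $k$-Dominating Set}{r-Multiple k-Dominating Set}}\label{sec:multiple}

This section proves Theorems~\ref{thm:sparse}, \ref{thm:lower} and~\ref{thm:all}, using one proposition whose proof occupies Section~\ref{sec:hyper}.

\subsection{Algorithms}\label{sec:algorithms}

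Fix $2\le r\le k-2$ and put $\ell:=k-r$. We may assume $n\ge2k$. A superset of an $r$-multiple dominating set is again one, so it suffices to look for such sets of size exactly $k$. We call them \emph{solutions}.

The first step is to express the domination condition through subsets of size $\ell+1$. For $r=k-1$ this idea appears in~\cite{KR24}. The version below also accounts for the vertices of $S$ itself, which need not be dominated $r$ times.

\begin{lemma}\label{lem:local}
A set $S$ of $k$ vertices is a solution if and only if $\und(T)=|S\setminus N[T]|$ for all $T\in\binom{S}{\ell+1}$.
\end{lemma}
\begin{proof}
Since $S\setminus N[T]\subseteq V\setminus N[T]$, the equation holds exactly if every vertex outside $S$ has a neighbour in $T$. A vertex outside $S$ has a neighbour in every $T\in\binom S{\ell+1}$ if and only if it has at most $\ell$ non-neighbours in $S$, that is, at least $r$ neighbours in $S$.
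\end{proof}

Number the vertices $1,\dots,n$ by non-increasing degree, and let $\cH$ consist of the first $\min\{n,\lfloor4k\rho\rfloor\}$ of them. Thus $|\cH|=\Theta(\rho)$. The next lemma is the heavy-vertex argument of~\cite{FKR24,KR24}, and the one after it uses the degree splitting of Yuster and Zwick~\cite{YZ05}. Both are proved in Appendix~\ref{app:multiple}.

\begin{lemma}\label{lem:heavy}
If $v_1<\dots<v_k$ form a solution, then $v_1,\dots,v_r\in\cH$.
\end{lemma}

\begin{lemma}\label{lem:table}
The values $\und(\{v,x_1,\dots,x_\ell\})$ for all $v\in\cH$ and $x_1,\dots,x_\ell\in V$ can be computed in time $(\rho+\rho^2n^{-1/4})\,n^{\ell+o(1)}$.
\end{lemma}

Once these values are known, what remains is an instance of the following algebraic task.

\begin{definition}[Cylinder product]\label{def:product}
Let $X,A,B$ be finite non-empty sets, let $f\colon X\times A\to\mathbb Z$, and let $\psi_1,\dots,\psi_\ell\colon X\times A\times B\to\mathbb Z$. The \emph{cylinder product} of $f$ with the \emph{factors} $\psi_1,\dots,\psi_\ell$ is the table
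\[
P(x,b)=\sum_{a\in A}f(x,a)\prod_{j=1}^{\ell}\psi_j(x,a,b)\qquad(x\in X,\ b\in B).
\]
We call $X$ the \emph{ground set}, $a$ the \emph{input index} and $b$ the \emph{output index}.
\end{definition}

The name refers to the case of interest, in which each factor is constant along some direction of $X$. For integers $\ell,\lambda\ge1$ and $t=\lceil\log\ell\rceil$, let
\[
\kappa(\ell,\lambda):=2^{t^2+11t+1}\lambda^{t+1},\qquad\text{so that}\qquad \delta(\ell)=\frac1{2\kappa(\ell,2)} .
\]

\begin{proposition}\label{prop:product}
Fix integers $\ell,\lambda\ge1$ and let $\kappa=\kappa(\ell,\lambda)$. Let $X=[n]^\ell$ and $|A|,|B|\le n^{O(1)}$. Suppose that $f,\psi_1,\dots,\psi_\ell$ have values of $O(\log n)$ bits and can be evaluated in constant time, and that $\psi_j(x,a,b)$ does not depend on $x_j$. Then the cylinder product can be computed in time
\[
O\!\left(\frac{n^{\ell}\,|A|\,|B|}{\min\{|A|,\,|B|,\,n^{1/\kappa}\}^{1-1/\lambda}}\right).
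\]
\end{proposition}

We can now prove a common refinement of Theorems~\ref{thm:sparse} and~\ref{thm:all}.

\begin{theorem}\label{thm:refined}
Fix $2\le r\le k-2$ and an integer $\lambda\ge1$, and let $\kappa=\kappa(k-r,\lambda)$. The $r$-multiple dominating sets of size $k$ can be counted deterministically in time
\[
\frac{\rho^{r}\,n^{k-r+o(1)}}{\min\{\rho^{\lfloor r/2\rfloor},\,n^{1/\kappa}\}^{1-1/\lambda}} .
\]
\end{theorem}
\begin{proof}
Compute the adjacency matrix of $G$ and the table of Lemma~\ref{lem:table}. For each of the constantly many graphs $\Gamma$ on the vertex set $[k]$, we count the solutions $v_1<\dots<v_k$ that \emph{induce} $\Gamma$, meaning that $v_iv_j\in E$ if and only if $ij\in E(\Gamma)$. Every solution induces exactly one $\Gamma$. By Lemma~\ref{lem:heavy}, only tuples $v\in\cH^r\times V^\ell$ are relevant.

For $Q\in\binom{[k]}{\ell+1}$, let $\varphi_Q(v)=1$ if both of the following conditions hold, and $\varphi_Q(v)=0$ otherwise.
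\begin{enumerate}
\item For all $i<j$ in $Q$ we have $v_i<v_j$, and $v_iv_j\in E$ if and only if $ij\in E(\Gamma)$.
\item $\und(\{v_i:i\in Q\})=|[k]\setminus N_\Gamma[Q]|$.
\end{enumerate}
The function $\varphi_Q$ depends only on the entries $v_i$ with $i\in Q$. As $|Q|>\ell$, one of these entries lies in $\cH$, so our tables let us evaluate $\varphi_Q$ in constant time.

Every pair of indices lies in some $Q$. Hence the first condition holds for all $Q$ exactly if $v$ is increasing and induces $\Gamma$. In that case the right-hand side of the second condition equals $|S\setminus N[T]|$, where $S=\{v_1,\dots,v_k\}$ and $T=\{v_i:i\in Q\}$. By Lemma~\ref{lem:local}, the number of solutions inducing $\Gamma$ is therefore
\begin{equation}\label{eq:count}
\sum_{v\in\cH^r\times V^\ell}\ \prod_{Q\in\binom{[k]}{\ell+1}}\varphi_Q(v).
\end{equation}

Write $v=(a,b,x)$ with $a\in A:=\cH^{\lceil r/2\rceil}$, $b\in B:=\cH^{\lfloor r/2\rfloor}$ and $x\in V^\ell$. We sort the functions $\varphi_Q$ into groups.
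\begin{itemize}
\item If $Q$ contains all of $r+1,\dots,k$, then it contains exactly one index from $[r]$. So $\varphi_Q$ is a function of $(x,a)$ or a function of $(x,b)$, according to that index. Let $f(x,a)$ and $g(x,b)$ be the products of the functions of these two kinds.
\item Otherwise, assign $Q$ to the smallest $j\in[\ell]$ with $r+j\notin Q$. Let $\psi_j(x,a,b)$ be the product of the functions assigned to $j$. It does not depend on $x_j$.
\end{itemize}
Now~\eqref{eq:count} equals $\sum_{x,b}g(x,b)P(x,b)$, where $P$ is the cylinder product of $f$ with $\psi_1,\dots,\psi_\ell$. We have $|A||B|=\Theta(\rho^r)$ and $|A|\ge|B|=\Theta(\rho^{\lfloor r/2\rfloor})$, so Proposition~\ref{prop:product} computes $P$ within the claimed time. The final sum takes time linear in the size of $P$.

It remains to account for the preprocessing. The claimed bound is at least $\max\{\rho^{\lceil r/2\rceil},\rho^rn^{-1/\kappa}\}\,n^{\ell+o(1)}$. Since $r,\ell\ge2$ and $\kappa\ge4$, this covers both Lemma~\ref{lem:table} and the $O(n^2)$ time for the adjacency matrix.
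\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sparse} and~\ref{thm:all}]
For Theorem~\ref{thm:sparse}, take $\lambda=\lceil r/\eps\rceil$ and $\gamma=1/(r\kappa)$. If $\rho\le n^\gamma$, the minimum in Theorem~\ref{thm:refined} is $\rho^{\lfloor r/2\rfloor}$. The exponent of $\rho$ is then $r-\lfloor r/2\rfloor(1-1/\lambda)\le\lceil r/2\rceil+\eps$. For Theorem~\ref{thm:all}, take $\lambda=2$.
\end{proof}

The algorithm can also output a solution: pick $(x,b)$ with $g(x,b)P(x,b)>0$ and try all $a\in A$.

\subsection{Lower Bound}

The reduction adds $r-1$ universal vertices. It also adds enough copies of each vertex that a solution cannot contain all of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $s:=k-r+1\ge3$. Given $G=(V,E)$, obtain $G'$ as follows. For each $v\in V$, add $k+1$ \emph{copies} of $v$, each adjacent to the vertices of $N_G[v]$. Then add a set $U$ of $r-1$ vertices adjacent to all other vertices. The graph $G'$ has $\Theta(n)$ vertices and $\Theta(m)$ edges.

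If $T$ dominates $G$ and $|T|\le s$, then $T\cup U$ is an $r$-multiple dominating set of $G'$ of size at most $k$. Conversely, let $S$ be such a set, and let $u=|S\cap U|\le r-1$. Each $v\in V$ has a copy outside $S$, so $|N_G[v]\cap S|\ge r-u$. Deleting any $r-u-1$ vertices from $S\cap V$ therefore leaves a dominating set of $G$. Its size is at most $(k-u)-(r-u-1)=s$.

For the second statement we recall the reduction from $s$-OV to $s$-Dominating Set, following~\cite{PW10,FKR24}. Let $A_1,\dots,A_s$ be sets of $n$ vectors in $\{0,1\}^d$. If $d>n^\gamma$, exhaustive search takes time $\poly(d)$, so assume $d\le n^\gamma$. Cover $A_1$ by $O(n^{1-\gamma})$ subsets of size $\lceil n^\gamma\rceil$. For each subset, build a graph with disjoint vertex sets $V_1,\dots,V_s$, where $V_1$ represents the subset and $V_i$ represents $A_i$ for $i\ge2$. Join each vertex of $V_1$ to all other vertices of $V_1\cup\dots\cup V_s$. For each coordinate, add a vertex adjacent to the vectors that are $0$ there. For each $i$, add $s+1$ \emph{guards} with neighbourhood $V_i$. This graph has $\Theta(n)$ vertices and $\Theta(n^{1+\gamma})$ edges.

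A dominating set of size at most $s$ omits some guard of each $V_i$, so it consists of one vertex from each $V_i$. Such a set always dominates the guards and the vector vertices. It dominates the coordinate vertices exactly if its vectors are orthogonal. Combined with the first reduction, the assumed algorithm thus solves $s$-OV in time $O(n^{1-\gamma}(n^{1+\gamma}+n^{\gamma+s-1-\eps}))=O(n^2+n^{s-\eps})$.
\end{proof}

\section{Unbalanced Hypercliques}\label{sec:hyper}

We now prove Proposition~\ref{prop:product} and deduce Theorem~\ref{thm:hyper}. Suppose that $|A|=|B|=D$. For each point $x\in X$, a cylinder product multiplies a vector by a $D\times D$ matrix, and we want to spend little more than $D$ operations per point. With a single factor, many points share the same matrix, so rectangular matrix multiplication achieves this. With two or more factors, all the matrices may differ.

To reduce the number of factors, we split them into two halves and group the points into bundles of size $D$. Within a bundle, we combine the first half at \emph{every} point with the second half at \emph{every} point. This can be done in two passes, each of which involves only one half. We then subtract the combinations of two distinct points. The bundles are designed so that in these combinations the factors merge in pairs.

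\subsection{Halving the Number of Factors}

The bundles are defined by a code whose pairs of codewords can be separated in few ways.

\begin{lemma}\label{lem:code}
For integers $1\le d\le w$, one can construct in time $2^{9w}\poly(w)$ a map $c\colon\{0,1\}^w\to\{0,1\}^{8w}$ and a partition of the ordered pairs $(i,i')$ of distinct elements of $\{0,1\}^w$ into at most $8w\cdot2^{8d}$ classes, with the following property. Each class $\tau$ comes with a set $U_\tau\subseteq[8w]$ of size at least $d$ and a map $\sigma_\tau\colon U_\tau\to\{0,1\}$ such that
\[
c(i)_u=\sigma_\tau(u)\quad\text{and}\quad c(i')_u=1-\sigma_\tau(u)\qquad\text{for all }(i,i')\in\tau,\ u\in U_\tau .
\]
\end{lemma}
\begin{proof}
We use the greedy Gilbert--Varshamov construction. The binary entropy of $1/4$ is less than $7/8$, so a Hamming ball of radius $2w$ in $\{0,1\}^{8w}$ has at most $2^{7w}$ points. Fewer than $2^w$ such balls cannot cover the cube. One scan of the cube therefore finds $2^w$ words $c(i)$ at pairwise distance more than $2w$.

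Consider the $8w$ cyclic intervals of length $4d$ in $[8w]$. Each position lies in $4d$ of them. So for $i\ne i'$, the words $c(i)$ and $c(i')$ differ on average in at least $2w\cdot4d/(8w)=d$ positions per interval. Classify the pair $(i,i')$ by the first interval with at least $d$ differences, together with the restrictions of $c(i)$ and $c(i')$ to that interval. This gives at most $8w\cdot2^{8d}$ classes. Let $U_\tau$ be the set of positions at which the two restrictions differ, and let $\sigma_\tau$ be the first restriction on $U_\tau$.
\end{proof}

For the recursion it is convenient to take the ground set $X=\{0,1\}^\nu$. A function \emph{ignores} a set $I\subseteq[\nu]$ if changing bits of $x$ at positions in $I$, with all other arguments fixed, never changes its value. A \emph{step} is a word operation or an evaluation of $f$ or of a factor. Words and function values have $O(\nu)$ bits. Put
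\[
K_t(\lambda):=2^{t^2+11t}\lambda^{t+1},\qquad\text{so that}\qquad K_0(\lambda)=\lambda,\quad K_t(\lambda)=1024\,\lambda\,K_{t-1}(4\lambda).
\]

\begin{lemma}\label{lem:core}
Fix integers $t\ge0$ and $\lambda\ge1$. Consider a cylinder product with $2^t$ factors, ground set $\{0,1\}^\nu$ and $|A|=|B|=D=2^w$, where $w\ge1$ is an integer. Suppose we are given pairwise disjoint sets $I_1,\dots,I_{2^t}\subseteq[\nu]$, each of size at least $K_t(\lambda)\,w$, such that $\psi_j$ ignores $I_j$. Then the product can be computed in $O(2^\nu D^{1+1/\lambda})$ steps.
\end{lemma}
\begin{proof}
We use induction on $t$, for all $\lambda$ simultaneously. The notation $\tO$ hides factors polynomial in $w=\log D$. Every rearrangement of an index below moves $O(w)$ bits and so costs $\tO(1)$ word operations. The recursion has constant depth, so all numbers keep $O(\nu)$ bits.

Let $t=0$. Choose $\lambda w$ positions of $I_1$ and enumerate the $2^\nu/D^\lambda$ settings of all other bits. For each setting, $\psi_1$ is a fixed $D\times D$ matrix, $f$ is a $D^\lambda\times D$ matrix, and we need their product. By~\eqref{eq:long} the total cost is $\tO(2^\nu D^{1+1/(2\lambda)})$, which is within the claimed bound.

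Now let $t\ge1$, and put
\[
p:=2^{t-1},\qquad K':=K_{t-1}(4\lambda),\qquad d:=\lceil w/(32\lambda)\rceil .
\]
Apply Lemma~\ref{lem:code} to $d$ and $w$, and store the class of every pair in a table. Since $\nu\ge1024w$, this takes $O(2^\nu)$ steps. The number of classes is at most $8w\cdot 2^{8}\cdot2^{w/(4\lambda)}=\tO(D^{1/(4\lambda)})$.

\medskip\noindent\emph{Bundles.}
Rename the factors as $\psi_j^s$ and their ignored sets as $I_j^s$, where $j\in[p]$ and $s\in\{0,1\}$. Inside each $I_j^s$ choose the following pairwise disjoint subsets:
\begin{itemize}
\item a \emph{reserve} $R_j^s$ of $K'w$ positions;
\item for each $u\in[8w]$, a \emph{cell} $C_{j,u}^s$ of $64\lambda K'$ positions.
\end{itemize}
These take $(512\lambda+1)K'w$ of the at least $1024\lambda K'w$ positions of $I_j^s$. We can therefore choose $w$ further positions in $I_1^0$. Write the points of $X$ as pairs $(i,z)$, where $i\in\{0,1\}^w$ holds the bits at these $w$ positions and $z\in Z:=\{0,1\}^{\nu-w}$ holds the rest. All reserves and cells are sets of positions of $z$.

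For $i\in\{0,1\}^w$, let $\pi_i\colon Z\to Z$ exchange the contents of $C_{j,u}^0$ and $C_{j,u}^1$ for all $j\in[p]$ and all $u$ with $c(i)_u=1$. Define
\[
x_i(z):=(i,\pi_i(z)).
\]
Each $\pi_i$ is a bijection, so $(i,z)\mapsto x_i(z)$ is a bijection onto $X$. The bundle of $z$ consists of the $D$ points $x_i(z)$.

The map $\pi_i$ leaves $R_j^s$ in place, and it moves the contents of $C_{j,u}^{s\oplus c(i)_u}$ to $C_{j,u}^s$, where $\oplus$ is addition modulo $2$. Both $R_j^s$ and $C_{j,u}^s$ lie in $I_j^s$. This proves the following.

\begin{observation}\label{obs:ignore}
For all $i,a,b$, the function $z\mapsto\psi_j^s(x_i(z),a,b)$ ignores $R_j^s$ and the cells $C_{j,u}^{s\oplus c(i)_u}$ for all $u\in[8w]$.
\end{observation}

\noindent\emph{The identity.}
Write $\Psi^s:=\prod_{j=1}^p\psi_j^s$, and define the tables
\begin{align*}
F(z,a,b)&:=\sum_{i\in\{0,1\}^w}f(x_i(z),a)\,\Psi^0(x_i(z),a,b),\\
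M(z,i',b)&:=\sum_{a\in A}F(z,a,b)\,\Psi^1(x_{i'}(z),a,b),\\
W_\tau(z,i',b)&:=\sum_{i:\,(i,i')\in\tau}\ \sum_{a\in A}f(x_i(z),a)\,\Psi^0(x_i(z),a,b)\,\Psi^1(x_{i'}(z),a,b).
\end{align*}
Substitute the definition of $F$ into that of $M$. The terms with $i=i'$ add up to $P(x_{i'}(z),b)$, and every other term occurs in exactly one $W_\tau$. Hence
\begin{equation}\label{eq:identity}
P(x_{i'}(z),b)=M(z,i',b)-\sum_\tau W_\tau(z,i',b).
\end{equation}
We compute all these tables by cylinder products with ground set $Z$ and $p$ factors, using the induction hypothesis for $t-1$ and $4\lambda$. Evaluating a function of one of these smaller products takes $\tO(1)$ steps.

\medskip\noindent\emph{Computing $F$.}
For fixed $a$, the table $F(\cdot,a,\cdot)$ is a cylinder product with input index $i$ and output index $b$, each ranging over $D$ values. Its $j$-th factor is $(z,i,b)\mapsto\psi_j^0(x_i(z),a,b)$, which ignores $R_j^0$ by Observation~\ref{obs:ignore}. The reserves are disjoint and have size $K'w$, so the induction hypothesis applies. Over all $D$ values of $a$, the cost is
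\[
D\cdot\tO\big(2^{\nu-w}D^{1+1/(4\lambda)}\big)=\tO\big(2^\nu D^{1+1/(4\lambda)}\big).
\]

\noindent\emph{Computing $M$.}
For fixed $b$, the table $M(\cdot,\cdot,b)$ is the cylinder product of the stored table $F(\cdot,\cdot,b)$ with the factors $(z,a,i')\mapsto\psi_j^1(x_{i'}(z),a,b)$. The input index is $a$, the output index is $i'$, and the $j$-th factor ignores $R_j^1$. The cost is the same as for $F$.

\medskip\noindent\emph{Computing $W_\tau$.}
Fix a class $\tau$. The table $W_\tau$ is a cylinder product with input index $(i,a)$ and output index $(i',b)$, each ranging over $D^2=2^{2w}$ values. Namely, it is the product of $(z,(i,a))\mapsto f(x_i(z),a)$ with the $p$ factors
\[
\chi_j\big(z,(i,a),(i',b)\big):=
\begin{cases}
\psi_j^0(x_i(z),a,b)\cdot\psi_j^1(x_{i'}(z),a,b)&\text{if }(i,i')\in\tau,\\
0&\text{otherwise.}
\end{cases}
\]
We claim that $\chi_j$ ignores
\[
J_j:=\bigcup_{u\in U_\tau}C_{j,u}^{\sigma_\tau(u)} .
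\]
If $(i,i')\notin\tau$, then $\chi_j$ is zero for all $z$. If $(i,i')\in\tau$ and $u\in U_\tau$, then Lemma~\ref{lem:code} gives
\[
0\oplus c(i)_u=\sigma_\tau(u)=1\oplus c(i')_u .
\]
By Observation~\ref{obs:ignore}, both $\psi_j^0(x_i(z),a,b)$ and $\psi_j^1(x_{i'}(z),a,b)$ then ignore $C_{j,u}^{\sigma_\tau(u)}$. This proves the claim.

The sets $J_1,\dots,J_p$ are pairwise disjoint, and each has size at least $d\cdot64\lambda K'\ge K'\cdot2w$. So the induction hypothesis applies with $2w$ in place of $w$, and computes $W_\tau$ at cost
\[
\tO\big(2^{\nu-w}(D^2)^{1+1/(4\lambda)}\big)=\tO\big(2^\nu D^{1+1/(2\lambda)}\big).
\]

\noindent\emph{Total cost.}
There are $\tO(D^{1/(4\lambda)})$ classes, so all tables $W_\tau$ together cost $\tO(2^\nu D^{1+3/(4\lambda)})$. This dominates the cost of $F$, of $M$, and of assembling $P$ by~\eqref{eq:identity}. The spare factor $D^{1/(4\lambda)}$ absorbs the powers of $w$, and we obtain the bound $O(2^\nu D^{1+1/\lambda})$.
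\end{proof}

\subsection{Arbitrary Part Sizes}

General instances are handled by cutting $A$ and $B$ into blocks to which Lemma~\ref{lem:core} applies.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let $t=\lceil\log\ell\rceil$, so that $\kappa=2K_t(\lambda)$. Let $D=2^w$ be the largest power of two not exceeding $\min\{|A|,|B|,n^{1/\kappa}\}$. If $w=0$, direct evaluation meets the bound, so let $w\ge1$.

Put $\mu=\lceil\log n\rceil\ge\kappa w$ and embed $[n]$ in $\{0,1\}^\mu$, treating each unused string as a duplicate of $1\in[n]$. The ground set becomes $\{0,1\}^{\ell\mu}$, which has size $O(n^\ell)$, and $\psi_j$ ignores the $\mu$ bits of the $j$-th coordinate. In each coordinate choose two disjoint sets of $K_t(\lambda)w$ positions, and let $I_j$ be the first set of coordinate $j$. Add $2^t-\ell\le\ell$ factors that are constantly $1$, and give each of them its own second set.

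Cut $A$ and $B$ into blocks of size $D$. Fill up the last blocks with duplicates, and set $f$ to zero on the duplicates in $A$. Apply Lemma~\ref{lem:core} to each of the $O(|A||B|/D^2)$ pairs of blocks, add the results over the blocks of $A$, and discard the duplicate outputs. The total time is $O(n^\ell|A||B|/D^{1-1/\lambda})$, and $D$ is within a factor $2$ of the minimum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $\ell=h-1$. For the first part, call the large parts $X_1,\dots,X_\ell$ and the small ones $A$ and $B$. Let $f(x,a)$, $g(x,b)$ and $\psi_j(x,a,b)$ be the indicator functions of the hyperedges that avoid $B$, $A$ and $X_j$, respectively. The number of cliques is $\sum_{x,b}g(x,b)P(x,b)$. Apply Proposition~\ref{prop:product} with $\lambda=\lceil1/\eps\rceil$, and take $\gamma=1/\kappa(\ell,\lambda)$.

For the second part we count ordered $k$-cliques, using the grouping of Ne\v{s}et\v{r}il and Poljak~\cite{NP85}. Let $q=\lfloor k/(h+1)\rfloor$ and enumerate the first $k-(h+1)q$ vertices. Group the others into $h+1$ variables $x_1,\dots,x_\ell,a,b$, each ranging over $n^q$ values. The requirement that $h$ given positions form a hyperedge involves at most $h$ of these variables. It can thus be included in $f$ if it misses $b$, in $g$ if it misses $a$, or in $\psi_j$ if it misses $x_j$. Proposition~\ref{prop:product} with $\lambda=2$ evaluates the resulting sum in time $O((n^q)^{h+1-\delta(\ell)})$. Multiplying by the $n^{k-(h+1)q}$ enumerated choices gives the claimed bound.
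\end{proof}

\appendix

\section{Hardness Assumptions}\label{app:hardness}

An instance of \emph{$s$-Orthogonal Vectors} consists of sets $A_1,\dots,A_s\subseteq\{0,1\}^d$ of size $n$. The task is to decide whether one vector can be chosen from each set so that, in every coordinate, some chosen vector is $0$. We use the hypothesis in its moderate-dimension form, which is implied by the form with $d=\log^2n$ used in~\cite{KR24}.

\begin{conjecture}[$s$-OV Hypothesis]
There is no $\eps>0$ such that $s$-Orthogonal Vectors can be solved in time $O(n^{s-\eps}\poly(d))$.
\end{conjecture}

This hypothesis was traditionally derived from the Strong Exponential Time Hypothesis, whose refutation was announced in~\cite{OAI26b,Ant26}. We know of no refutation of the $s$-OV Hypothesis itself. It is used only for the second statement of Theorem~\ref{thm:lower} and the resulting optimality claim for $r=2$. All our algorithms, and the reduction from Dominating Set, are unconditional.

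\section{\texorpdfstring{$r$-Multiple $k$-Dominating Set}{r-Multiple k-Dominating Set}}\label{app:multiple}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Each of the $n-k\ge n/2$ vertices outside the solution has at least $r$ neighbours in it, and so has a neighbour among $v_r,\dots,v_k$. Of these at most $k$ vertices, $v_r$ has the largest degree. Hence $\deg(v_r)\ge n/(2k)$. The degrees sum to at most $2m$, so at most $4k\rho$ vertices have degree at least $n/(2k)$. These vertices come first in the numbering. Thus $v_r\in\cH$, and so are $v_1,\dots,v_{r-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Recall that $\ell\ge2$. Enumerate the $O(\rho\,n^{\ell-2})$ choices of $v\in\cH$ and $x_1,\dots,x_{\ell-2}\in V$. For each choice let $W=V\setminus N[\{v,x_1,\dots,x_{\ell-2}\}]$. For all $y,z\in V$ we have
\[
\und(\{v,x_1,\dots,x_{\ell-2},y,z\})=|W|-|W\cap N[y]|-|W\cap N[z]|+|W\cap N[y]\cap N[z]| .
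\]
The first three terms can be computed for all $y,z$ in time $O(n^2)$.

For the last term, note that $\sum_{u\in V}|N[u]|\le2m+n\le3\rho n$. For each $u\in W$ with $|N[u]|\le n/\rho$, increment a counter for every pair $(y,z)\in N[u]\times N[u]$. This makes at most $(n/\rho)\cdot3\rho n=3n^2$ increments. At most $\min\{n,3\rho^2\}$ vertices of $W$ remain. Their contribution is the matrix $YY^{\mathsf T}$, where $Y$ has a row for each $y\in V$ and a column for each remaining $u$, with $Y[y,u]=1$ if $u\in N[y]$ and $Y[y,u]=0$ otherwise. By~\eqref{eq:thin}, this product takes time $n^{2+o(1)}+\rho\,n^{7/4+o(1)}$. Summing over all enumerated choices gives the claimed bound.
\end{proof}

\end{document}
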